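\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Optimal Asymmetric Palette Sparsification via Reserved Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{asymmetric palette sparsification theorem (APST)} of Assadi and Yazdanyar samples a list of colors for each vertex, without looking at the edges, so that the greedy algorithm finds a $(\Delta+1)$ coloring, or a $(\deg+1)$-list coloring, from these lists. Their lists have average size $O(\log^2 n)$. For $(\Delta+1)$ coloring, later work reduced this to $O(\log n\log\Delta)$.

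We determine the optimal average size. A short argument gives $O(\log n)$, and a refinement gives $(1+o(1))\ln(n/\delta)$ for failure probability $\delta$. Both bounds hold for $(\deg+1)$-list coloring and use the first-fit greedy algorithm in an order that does not depend on the edges. The constant $1$ is optimal for $\delta=o(1)$ and $\ln(n/\delta)\ll\Delta\ll n$, even for arbitrarily correlated lists and an arbitrary coloring algorithm.

Each of our lists is uniformly distributed given its size, but different lists are correlated through a shared random ranking of the colors. We show that independent uniform lists require average size $\Omega(\log n\log(\Delta/\log n))$. We also show that the average cannot be replaced by the maximum: under any distribution, greedy coloring with failure probability at most $n^{-4}$ needs lists with at least $\Delta$ colors whenever $2\Delta+2\le n$.
\end{abstract}

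\section{Introduction}\label{sec:intro}

The greedy algorithm colors any $n$-vertex graph of maximum degree $\Delta$ with $\Delta+1$ colors, provided that each vertex may choose from the entire palette. How much of the palette does it need?

The \textbf{palette sparsification theorem (PST)} of Assadi, Chen, and Khanna~\cite{ACK19} shows that $O(\log n)$ independent uniform samples per vertex contain a proper coloring with high probability. Only edges whose endpoints share a sampled color are then relevant, which leads to streaming, sublinear time, and massively parallel (MPC) algorithms. Kahn and Kenney~\cite{KK23,KK24} lowered the number of samples to $(1+o(1))\ln n$, and Halld\'orsson, Kuhn, Nolin, and Tonoyan~\cite{HKNT22} proved a version for $(\deg+1)$-list coloring with $O(\log^2 n)$ samples. These proofs decompose the graph into sparse and dense parts, and the colorings they produce are not greedy.

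Assadi and Yazdanyar~\cite{AY26} showed that the greedy algorithm suffices if vertices colored later receive longer lists.

\begin{theorem}[\textbf{APST}~\cite{AY26}]
Give each vertex $v$ a palette of $\deg(v)+1$ colors. There is a random vertex order and a choice of list sizes with average $O(\log^2 n)$, both depending on the graph only through its degrees, with the following property. If the lists are independent uniform subsets of the palettes, then with high probability the greedy algorithm colors every vertex from its list.
\end{theorem}

For $(\Delta+1)$ coloring, El-Hayek, Henzinger, and Zheng~\cite{EHZ26} and, independently, McGregor~\cite{McG26} improved the average to $O(\log n\log\Delta)$. This is the best previous bound that we know of. Fu et al.~\cite{Fu26} tailor the order and the list sizes to a graph that is known in advance. They give vertex-by-vertex lower bounds for independent uniform lists and leave correlated and non-uniform lists open.

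Thus APST falls short of PST in two respects: it loses a logarithmic factor, and it bounds the average list size rather than the maximum.

\paragraph{Our contribution.} We remove the first loss completely, including the leading constant, and prove that the second is unavoidable.

\begin{quote}
\textbf{Optimal APST} (Theorems~\ref{thm:simple} and~\ref{thm:sharp}). Give each vertex $v$ a palette of $\deg(v)+1$ colors, or give all vertices the palette $[\Delta+1]$. From the palettes alone, one can sample a vertex order and a list for each vertex, of expected size at most $(1+o(1))\ln(n/\delta)$, such that the first-fit greedy algorithm colors every vertex from its list with probability at least $1-\delta$.
\end{quote}

For $\delta=1/\mathrm{poly}(n)$ the bound is $O(\log n)$, and for $\delta=1/\ln n$ it is $(1+o(1))\ln n$. We prove the $O(\log n)$ bound separately because its proof is short and elementary. Unlike the lists of~\cite{AY26}, ours are not independent of each other. Three lower bounds for $(\Delta+1)$ coloring complete the picture.
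\begin{itemize}
\item \textbf{The average is optimal.} If $\delta=o(1)$ and $\ln(n/\delta)\ll\Delta\ll n$, then every edge-oblivious distribution of lists needs average size $(1-o(1))\ln(n/\delta)$ for a coloring even to exist (Theorem~\ref{thm:lb-average}).
\item \textbf{Independent uniform lists do not suffice.} With such lists, greedy coloring needs average size $\Omega(\log n\log(\Delta/\log n))$ (Theorem~\ref{thm:lb-uniform}). So the bound of~\cite{EHZ26,McG26} is tight in their model once $\Delta\ge\log^2 n$.
\item \textbf{Long lists are necessary.} If all lists have fewer than $\Delta$ colors and $2\Delta+2\le n$, then greedy fails on some graph with probability above $n^{-4}$, and with probability $1-o(1)$ if $\Delta=o(n^{1/5})$ (Theorem~\ref{thm:lb-max}). The need for long lists was noted in~\cite{AY26} for uniform lists; we prove it for every distribution.
\end{itemize}
The expected number of edges that the sublinear algorithms of~\cite{AY26} must keep also drops from $O(n\log^4 n)$ to $O(n\log^2 n)$, as in PST (Section~\ref{sec:sublinear}).

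\paragraph{The idea.} In a random order, a vertex followed by an $x$ fraction of the vertices still has about an $x$ fraction of its palette available. This is the starting point of~\cite{AY26}, inspired by~\cite{FM24}. Finding an available color with high probability takes $(\log n)/x$ uniform samples, so each of the $\log\Delta$ dyadic ranges of $x$ adds $\log n$ to the average.

We take only $O(1/x)$ samples and let a small constant fraction of the vertices miss. Those that miss use a pool of colors reserved for their range. Few vertices use the pool, so most of it is available and $O(\log n)$ samples from it suffice. When the range ends, the pool is released to all later vertices, so no color is wasted. The two costs now add up to $O(\log\Delta+\log n)$.

Geometric vertex levels ending in full lists appear in~\cite{EHZ26}. Setting colors aside is a familiar device in probabilistic coloring~\cite{MR02}. On a single clique, our problem resembles filling a hash table without moving any key, and our two-step rule is close in spirit to the elastic hashing of Farach-Colton, Krapivin, and Kuszmaul~\cite{FKK24}, which probes a crowded subarray a limited number of times before turning to an emptier one.

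\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Let $G=(V,E)$ have $n$ vertices. Each vertex $v$ has a \textbf{palette} $S(v)$ of size $s_v$, where $\deg(v)<s_v\le n$. This covers both $(\deg+1)$-list coloring and $(\Delta+1)$ coloring, in which $S(v)=[\Delta+1]=\{1,\dots,\Delta+1\}$. Throughout, $\delta\in(0,1/2]$ is the allowed failure probability and
\[
\Lambda:=\ln(n/\delta).
\]

\paragraph{Greedy coloring from sampled lists.} A \textbf{scheme} is a distribution over an order of $V$ and an ordered list $L(v)\subseteq S(v)$ for each vertex. It may depend on $V$, $\delta$, and the palettes, but not on $E$. The \textbf{greedy algorithm} visits the vertices in order. A color is \textbf{available} to $v$ if no earlier neighbor of $v$ has taken it, and $v$ takes the first available color of $L(v)$. If there is none, the algorithm \textbf{fails}. For the analysis, it then leaves $v$ uncolored and continues.

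\paragraph{Concentration inequalities.} We need only the Chernoff bounds; see, e.g.,~\cite{DP09}.

\begin{proposition}\label{prop:chernoff}
Let $X$ be a sum of independent $[0,1]$-valued random variables, with mean $\mu$. For $\eta\in(0,1]$ and $\mu'\ge\mu$,
\begin{gather*}
\Pr(X\le(1-\eta)\mu)\le e^{-\eta^2\mu/2},\qquad
\Pr(X\ge(1+\eta)\mu')\le e^{-\eta^2\mu'/3},\\
\Pr(X\le\eta\mu)\le e^{-(1-\eta+\eta\ln\eta)\mu}.
\end{gather*}
\end{proposition}

\section{Asymmetric Palette Sparsification with Logarithmic Lists}\label{sec:simple}

Both of our schemes have the following form, which we call \textbf{layered}.
\begin{enumerate}
\item Every color and every vertex independently receives a \textbf{level} $\lambda(\cdot)\in\{0,1,2,\dots\}$. All colors use the same distribution. Let $S_{<i}(v)$, $S_i(v)$, and $S_{\ge i}(v)$ be the sets of colors in $S(v)$ with level below $i$, equal to $i$, and at least $i$.
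\item A vertex $v$ of level $i$ is either \textbf{full} or \textbf{partial}. A full vertex has $L(v)=S(v)$. A partial vertex has $L(v)=M(v)\cup B(v)$. Its \textbf{main list} $M(v)$ contains each color of $S_{<i}(v)$ independently with probability $p=p(v,i)$. Its \textbf{backup list} $B(v)$ is a random subset of $S_i(v)$.
\item Whether $v$ is full, and the distribution of $B(v)$, depend only on $i$, $S(v)$, and the color levels. Given all levels, all main and backup lists are independent.
\item The partial vertices come first, by increasing level, and the full vertices come last. Each list is sorted by increasing level. Ties are broken in a fixed way.
\end{enumerate}

\begin{theorem}[\textbf{APST with logarithmic lists}]\label{thm:simple}
Let $T:=\ln(5n/\delta)$. Consider the layered scheme in which, for $i\ge1$, a vertex has level $i$ with probability $2^{-i}$ and a color has level $i$ with probability $2^{-i-2}$; the remaining colors have level $0$. For a vertex $v$ of level $i$, let $k:=2^{-i}s_v$. If $k<128T$, then $v$ is full. Otherwise, $p:=20/k$, and $B(v)$ contains each color of $S_i(v)$ independently with probability $q:=16T/k$. Then:
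\begin{itemize}
\item \emph{\textbf{List sizes:}} Conditioned on any color levels, the lists are independent and $\Pr(c\in L(v))\le 301T/s_v$ for every $v$ and $c\in S(v)$. In particular, for $u\ne v$,
\[
\E|L(v)|\le301T\qquad\text{and}\qquad\E\big[|L(u)|\cdot|L(v)|\big]\le(301T)^2.
\]
\item \emph{\textbf{Colorability:}} With probability at least $1-\delta$, the greedy algorithm colors every vertex and $\sum_v|L(v)|\le602\,nT$.
\end{itemize}
\end{theorem}

The two properties are Lemmas~\ref{lem:simple-size} and~\ref{lem:simple-color}.

\begin{lemma}[\textbf{List sizes}]\label{lem:simple-size}
Conditioned on any color levels, the lists are independent and $\Pr(c\in L(v))\le301T/s_v$.
\end{lemma}
\begin{proof}
Independence holds by construction. If $i_0\ge1$ is the first level with $2^{-i_0}s_v<128T$, then $v$ is full with probability $2^{1-i_0}\le256T/s_v$. There are at most $\log_2 n\le1.45T$ levels at which $v$ is partial, and each adds at most $2^{-i}p=20/s_v$ to the probability that $c\in M(v)$. Finally, $c\in B(v)$ requires $\lambda(v)=\lambda(c)$, so it has probability at most $2^{-i}q=16T/s_v$. The total is at most $(256+29+16)T/s_v$.
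\end{proof}

The next definitions and two statements apply to every layered scheme. Suppose that thresholds $h=h(v,i)$ have been chosen, and let $v$ be a partial vertex of level $i$.
\begin{itemize}
\item $v$ is \textbf{healthy} if at least $h$ colors of $S_{<i}(v)$ are available to it. It \textbf{spills} if it is healthy but no color of $M(v)$ is available.
\item $U_v$ is the set of colors in $S_i(v)$ that are not available to $v$.
\item $Z_v$ is the number of earlier neighbors $u$ of level $i$ that spill and have $B(u)\cap S(v)\ne\emptyset$.
\item $v$ is \textbf{blocked} if $|U_v|\le Z_v$ and $B(v)\subseteq U_v$.
\end{itemize}

\begin{observation}\label{obs:fail}
If the greedy algorithm fails, then some partial vertex is unhealthy or blocked.
\end{observation}
\begin{proof}
Suppose that all partial vertices are healthy and that the algorithm fails at a vertex $v$ of level $i$. Since $s_v>\deg(v)$, the vertex $v$ is partial, and $B(v)\subseteq U_v$. Each color of $U_v$ was taken by an earlier neighbor $u$, which is partial and has level at most $i$. As $L(u)$ has no color of level above $\lambda(u)$, we have $\lambda(u)=i$ and the color lies in $B(u)$. The main list precedes the backup list, so $u$ spilled. Hence $|U_v|\le Z_v$.
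\end{proof}

\begin{claim}\label{clm:moments}
Condition on the color levels and on $\lambda(v)=i$, where $v$ is partial. For a neighbor $u$ that would be partial at level $i$, let
\[
\nu_u:=\Pr(\lambda(u)=i)\cdot e^{-p(u,i)h(u,i)}\cdot\Pr\big(B(u)\cap S(v)\ne\emptyset\mid\lambda(u)=i\big).
\]
Let $\nu$ be the sum of these terms. Then $\E\binom{Z_v}{j}\le\nu^j/j!$ for all $j\ge0$. Moreover, $B(v)$ is independent of $(U_v,Z_v)$.
\end{claim}
\begin{proof}
Fix a set $J$ of $j$ such neighbors. They all have level $i$ with probability $\prod_{u\in J}\Pr(\lambda(u)=i)$. Fix any vertex levels for which they do, and reveal the lists in the greedy order. The colors available to $u$ are known before $M(u)$ and $B(u)$ are revealed. So, given any history, $u$ spills with probability at most $(1-p(u,i))^{h(u,i)}\le e^{-p(u,i)h(u,i)}$, independently of $B(u)$. Therefore all vertices of $J$ are counted by $Z_v$ with probability at most $\prod_{u\in J}\nu_u$. Summing over $J$ gives the bound. The last statement holds because $U_v$ and $Z_v$ are determined by the levels and the earlier lists.
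\end{proof}

\begin{lemma}[\textbf{Colorability}]\label{lem:simple-color}
With probability at least $1-\delta$, the greedy algorithm colors every vertex and $\sum_v|L(v)|\le602\,nT$.
\end{lemma}
\begin{proof}
Set $h:=k/4$. Fix $v$ and condition on a level $i$ at which $v$ is partial, so that $k\ge128T$. Let $X$ be $s_v$ minus the number of neighbors of level at most $i$. At least $X$ colors of $S(v)$ are available to $v$. A neighbor has level above $i$ with probability $2^{-i}$, so $X$ stochastically dominates $\Bin(s_v,2^{-i})$, which has mean $k$. The variables $|S_{\ge i}(v)|$ and $w:=|S_i(v)|$ are binomial with means $k/2$ and $k/4$. By Proposition~\ref{prop:chernoff}, each of the inequalities
\begin{equation}\label{eq:counts}
X\ge7k/8,\qquad|S_{\ge i}(v)|\le5k/8,\qquad w\ge k/8
\end{equation}
fails with probability at most $e^{-k/128}\le e^{-T}$. The first two imply that $v$ is healthy.

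Now fix any color levels with $w\ge k/8$. Every partial vertex has $ph=5$, so $\nu\le s_v2^{-i}e^{-5}\le k/100$ in Claim~\ref{clm:moments}. By that claim, $v$ is blocked with probability at most
\[
\E\big[(1-q)^{w-Z_v}\big]=(1-q)^w\sum_{j\ge0}\Big(\frac q{1-q}\Big)^j\E\binom{Z_v}{j}\le\exp\Big(-qw+\frac{q\nu}{1-q}\Big)\le e^{-qk/16}=e^{-T},
\]
where we used $q\le1/8$. By Observation~\ref{obs:fail}, the algorithm fails with probability at most $4ne^{-T}$.

Given the color levels, the variables $|L(v)|/n$ are independent, lie in $[0,1]$, and have total mean at most $301T$. Their sum exceeds $602T$ with probability at most $e^{-T}$. Finally, $(4n+1)e^{-T}\le\delta$.
\end{proof}

\begin{remark}
Discarding all lists when their total size exceeds $602\,nT$ makes that bound hold with certainty, with the same guarantee on the failure probability.
\end{remark}

\begin{remark}
By symmetry, each $L(v)$ is a uniform subset of $S(v)$ given its size. For $(\Delta+1)$ coloring, one can have independence instead of uniformity. Fix color levels that satisfy the last two inequalities in~\eqref{eq:counts} for all $i$ with $k\ge128T$; they exist by a union bound. The proof applies unchanged, and the lists are now independent. Theorem~\ref{thm:lb-uniform} shows that one cannot have both properties.
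\end{remark}

\section{The Sharp Constant}\label{sec:sharp}

\begin{theorem}[\textbf{Optimal APST}]\label{thm:sharp}
For every $\eps\in(0,1/100]$ there is $\Lambda_0$ such that, whenever $\Lambda=\ln(n/\delta)\ge\Lambda_0$, some layered scheme satisfies:
\begin{itemize}
\item \emph{\textbf{List sizes:}} $\E|L(v)|\le(1+6\eps)\Lambda$ for every vertex $v$.
\item \emph{\textbf{Colorability:}} The greedy algorithm colors every vertex with probability at least $1-\delta$.
\end{itemize}
\end{theorem}

We spend about $\ln s_v$ on main lists, about $\Lambda-\ln s_v$ on full lists, and $o(\Lambda)$ on everything else. The key parameter is the ratio $g$ between the number of later neighbors of a vertex and the number of its colors that are still reserved. It must be close to $1$ on most levels to keep the main lists short. It must be large near the end, where the number of later neighbors is no longer concentrated. It must also vary slowly, because adjacent vertices may have palettes of different sizes.

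In this section, asymptotic notation refers to $\Lambda\to\infty$ with $\eps$ fixed, and is uniform in all other parameters. Note that $\ln s_v\le\Lambda$.

\paragraph{Levels.} Define
\[
\gamma:=\eps^3,\quad t_i:=(1-\gamma)^i,\quad R:=e^{\Lambda^{1/4}},\quad\beta:=\frac1{\ln^2\Lambda},\quad g(r):=1+\eps+\frac{\ln\Lambda}{(1+r)^{\beta}}\quad(r\ge0).
\]
The function $g$ is decreasing, and $1+\eps\le g\le2\ln\Lambda$. Also $g(ar)\ge a^{-\beta}g(r)$ for $a\ge1$, so $rg(r)$ is increasing. Directly from the definition,
\begin{equation}\label{eq:g}
\begin{gathered}
g(r)\ge\tfrac12\ln\Lambda\ \text{ if }r\le\Lambda^2,\qquad g(r)=1+\eps+o(1)\ \text{ if }r\ge R,\\
g(\Lambda^3r)\ge(1-o(1))\,g(r)\ \text{ for all }r.
\end{gathered}
\end{equation}
The levels of a color $c$ and a vertex $v$ are distributed, for $i\ge0$, by
\[
\Pr(\lambda(c)\ge i)=t_i,\qquad\Pr(\lambda(v)\ge i)=\min\{1,\,t_i\,g(t_is_v)\}.
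\]
For a vertex $v$ and a level $i$, write $r:=t_is_v$ and $k:=rg(r)$. Both decrease with $i$, and $\Pr(\lambda(v)\ge i)=\min\{1,k/s_v\}$. Since $t_{i+1}g(t_{i+1}s_v)\ge(1-\gamma)k/s_v$, we have
\begin{equation}\label{eq:level}
\Pr(\lambda(v)=i)\le\frac{\gamma k}{s_v}=\gamma t_ig(r),\qquad\text{and}\qquad\Pr(\lambda(v)=i)>0\implies(1-\gamma)k<s_v.
\end{equation}

\paragraph{Lists.} Let $\kappa_v:=(1+\eps)\Lambda-\ln s_v$, which lies in $[\eps\Lambda,2\Lambda]$. A vertex $v$ of level $i$ is partial if $k>\kappa_v$ and
\begin{equation}\label{eq:regular}
|S_{\ge i}(v)|\le(1+\gamma)r,\qquad|S_i(v)|\ge(1-\gamma)\gamma r.
\end{equation}
Otherwise it is full. Call $v$ \textbf{frugal} at level $i$ if $t_i<1/R$ and $r\ge R$. For a partial vertex, set
\[
p:=\begin{cases}(1+2\eps)/r&\text{if $v$ is frugal,}\\ \sqrt\Lambda/r&\text{otherwise,}\end{cases}
\qquad
b:=\begin{cases}\lceil\Lambda^2\rceil&\text{if $t_i<1/R$ and $r>\sqrt R$,}\\ \lceil\Lambda^{4/5}\rceil&\text{otherwise,}\end{cases}
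\]
and let $B(v)$ be a uniform $b$-subset of $S_i(v)$. If $k>\kappa_v$, then $r\ge\eps\Lambda/(2\ln\Lambda)\ge\Lambda^{9/10}$. Hence $p\le1$ and $b\le|S_i(v)|$. The threshold for being healthy is $h:=(\eps-5\gamma)r$.

\begin{lemma}[\textbf{List sizes}]\label{lem:sharp-size}
We have $\E|L(v)|\le(1+6\eps)\Lambda$. Moreover, conditioned on any color levels, for every $c\in S(v)$,
\[
\Pr\big(v\text{ is partial and }c\in L(v)\big)=O(\Lambda^2\ln\Lambda)/s_v.
\]
\end{lemma}
\begin{proof}
Let $I$ be the set of levels with $k>\kappa_v$. They all have $r\ge1$, so $|I|\le1+\gamma^{-1}\ln s_v$.

\emph{Full lists.} We have $\Pr(\lambda(v)\notin I)\le\kappa_v/s_v$, which contributes at most $\kappa_v$ to $\E|L(v)|$. For $i\in I$, condition~\eqref{eq:regular} fails with probability $e^{-\Omega(r)}$ by Proposition~\ref{prop:chernoff}. By~\eqref{eq:level}, this contributes at most $\gamma ke^{-\Omega(r)}=e^{-\Omega(\Lambda^{9/10})}$ per level, and $o(1)$ in total.

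\emph{Main lists.} By~\eqref{eq:level}, $s_v\Pr(\lambda(v)=i)\,p\le\gamma g(r)\,pr$. At a frugal level this is at most $\gamma(1+\eps+o(1))(1+2\eps)\le\gamma(1+4\eps)$. Every other level in $I$ has $t_i\ge1/R$ or $1\le r<R$. There are $O(\Lambda^{1/4})$ of these, and each gives $O(\sqrt\Lambda\ln\Lambda)$. Thus
\begin{equation}\label{eq:main}
s_v\sum_{i\in I}\Pr(\lambda(v)=i)\,p(v,i)\le(1+4\eps)\ln s_v+o(\Lambda),
\end{equation}
and this bounds the contribution of the main list.

\emph{Backup lists.} Since $\Pr(t_{\lambda(v)}<1/R)\le2(\ln\Lambda)/R$, these contribute $o(\Lambda)$.

Altogether, $\E|L(v)|\le\kappa_v+(1+4\eps)\ln s_v+o(\Lambda)\le(1+5\eps+o(1))\Lambda$.

Now fix the color levels. By~\eqref{eq:main}, $c\in M(v)$ with probability $O(\Lambda)/s_v$. The event $c\in B(v)$ requires $\lambda(v)=\lambda(c)$. By~\eqref{eq:level} and~\eqref{eq:regular}, it has probability at most $\frac{\gamma k}{s_v}\cdot\frac b{(1-\gamma)\gamma r}=O(\Lambda^2\ln\Lambda)/s_v$.
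\end{proof}

\begin{claim}\label{clm:healthy}
Each vertex $v$ is partial and unhealthy with probability $o(e^{-\Lambda})$.
\end{claim}
\begin{proof}
Condition on the color levels and on a level $i$ at which $v$ is partial. Call a neighbor $u$ \textbf{harmless} if it is full, or $\lambda(u)>i$, or $L(u)\cap S(v)=\emptyset$. A harmless neighbor takes no color of $S(v)$ before the turn of $v$. Different neighbors are harmless independently.

We claim that each is harmless with probability at least $\rho:=(1-2\gamma)k/s_v$. By~\eqref{eq:level}, $\rho\le1-\gamma$. If $s_u\le\Lambda^3s_v$, then~\eqref{eq:g} gives
\[
t_{i+1}\,g(t_{i+1}s_u)\ge(1-\gamma)\,t_i\,g(\Lambda^3r)\ge(1-o(1))(1-\gamma)k/s_v\ge\rho,
\]
so $\Pr(\lambda(u)>i)\ge\rho$. If $s_u>\Lambda^3s_v$, then by Lemma~\ref{lem:sharp-size} and a union bound over $S(u)\cap S(v)$, the vertex $u$ is harmless with probability $1-O(\ln\Lambda/\Lambda)\ge\rho$.

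Let $X$ be $s_v$ minus the number of neighbors that are not harmless. At least $X$ colors of $S(v)$ are available to $v$, and $X$ stochastically dominates $\Bin(s_v,\rho)$, which has mean $\mu=(1-2\gamma)k$. By~\eqref{eq:regular}, $v$ is healthy unless
\begin{equation}\label{eq:fewholes}
X<(1+\eps-4\gamma)r.
\end{equation}

If $r>\Lambda^2$, we use $\mu\ge(1-2\gamma)(1+\eps)r\ge(1+\eps-3\gamma)r$. Then~\eqref{eq:fewholes} implies $X\le(1-\gamma/2)\mu$, which has probability $e^{-\Omega(\Lambda^2)}$.

If $r\le\Lambda^2$, then $r=o(\mu)$ by~\eqref{eq:g}. By the last bound of Proposition~\ref{prop:chernoff}, the probability of~\eqref{eq:fewholes} is at most
\[
e^{-(1-o(1))\mu}\le e^{-(1-3\gamma)\kappa_v}\le e^{-\kappa_v+6\gamma\Lambda}=s_v\,e^{-(1+\eps-6\gamma)\Lambda}.
\]
The level of $v$ satisfies $r\le\Lambda^2$ with probability at most $2\Lambda^2(\ln\Lambda)/s_v$, independently of the color levels. The product of these two bounds is $o(e^{-\Lambda})$.
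\end{proof}

\begin{claim}\label{clm:blocked}
Each vertex $v$ is partial and blocked with probability $o(e^{-\Lambda})$.
\end{claim}
\begin{proof}
Condition on the color levels and on a level $i$ at which $v$ is partial. Let $w:=|S_i(v)|$, so that $(1-\gamma)\gamma r\le w\le2r$. By Claim~\ref{clm:moments}, $v$ is blocked with probability at most
\begin{equation}\label{eq:blocked}
\frac{\E\binom{Z_v}{b}}{\binom wb}\le\frac{\nu^b}{b!\binom wb}\le\min\Big\{\frac{e\nu}w,\ \frac\nu{w-b}\Big\}^b.
\end{equation}
The last step uses $b!\binom wb\ge(b/e)^b(w/b)^b$ and $b!\binom wb\ge(w-b)^b$.

We split $\nu$ according to whether a neighbor $u$ is frugal at level $i$. If it is not, then $p(u,i)h(u,i)=\Omega(\sqrt\Lambda)$ and $\Pr(\lambda(u)=i)\le2\gamma t_i\ln\Lambda$. There are fewer than $s_v$ neighbors, so these contribute at most $we^{-\Omega(\sqrt\Lambda)}$ to $\nu$. If $u$ is frugal, then
\begin{equation}\label{eq:frugal}
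\Pr(\lambda(u)=i)\le(1+\eps+o(1))\gamma t_i,\qquad p(u,i)h(u,i)=(1+2\eps)(\eps-5\eps^3)\ge\eps+\eps^2.
\end{equation}

\emph{Case 1: $t_i\ge1/R$ or $r\le\sqrt R$.} Here $b\ge\Lambda^{4/5}$. Frugal neighbors exist only if $t_i<1/R$, in which case $w\le2\sqrt R$. A partial frugal neighbor $u$ has $|S_i(u)|=\Omega(R)$ by~\eqref{eq:regular}. So $B(u)$ meets $S(v)$ with probability at most
\[
w\lceil\Lambda^2\rceil/|S_i(u)|=O(\Lambda^2/\sqrt R).
\]
With~\eqref{eq:frugal}, this gives $\nu\le we^{-\Omega(\Lambda^{1/4})}$. Hence~\eqref{eq:blocked} is at most $e^{-\Omega(\Lambda^{1/4+4/5})}=o(e^{-\Lambda})$.

\emph{Case 2: $t_i<1/R$ and $r>\sqrt R$.} Here $b=\lceil\Lambda^2\rceil=o(r)$, so $w-b\ge(1-2\gamma)\gamma r$. By~\eqref{eq:frugal} and $e^{-x}\le1/(1+x)$,
\[
\nu\le\Big(\frac{1+\eps}{1+\eps+\eps^2}+o(1)\Big)\gamma r\le(1-\eps^2/2)\gamma r.
\]
As $\gamma=\eps^3$, we get $\nu/(w-b)\le1-\eps^2/4$. Hence~\eqref{eq:blocked} is $e^{-\Omega(\Lambda^2)}$.
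\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The list sizes are bounded in Lemma~\ref{lem:sharp-size}. By Observation~\ref{obs:fail} and Claims~\ref{clm:healthy} and~\ref{clm:blocked}, the greedy algorithm fails with probability at most $n\cdot o(e^{-\Lambda})\le\delta$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $D:=\Delta+1\le n$, and every palette is $[D]$.

\subsection{The Average List Size}

The hard instances are disjoint cliques, as for uniform lists~\cite{ACK19,KK23}. The new difficulty is that the lists may be correlated, so that many colors could go missing from a clique at the same time.

\begin{theorem}\label{thm:lb-average}
Suppose that $\delta=o(1)$, $\Lambda=o(\Delta)$, and $\Delta=o(n)$. Consider any distribution of lists such that each graph on $V$ of maximum degree $\Delta$ has a proper coloring from the lists with probability at least $1-\delta$. Then the expected average list size is at least $(1-o(1))\Lambda$.
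\end{theorem}

Fix $\eps\in(0,1/10)$. Call a set of $D$ vertices \textbf{bad} if the clique on it cannot be colored from its lists.

\begin{claim}\label{clm:clique}
Let $W$ be a set of at least $n/2$ vertices with fixed lists of average size at most $(1-2\eps)\Lambda$. For large $n$, a uniform $D$-subset $Q$ of $W$ is bad with probability at least $\rho:=\min\{1/4,\ De^{-(1-\eps/2)\Lambda}\}$.
\end{claim}
\begin{proof}
Assume that $Q$ is bad with probability less than $1/4$. Let $W_c:=\{v\in W:c\in L(v)\}$, and call $c$ \emph{rare} if $|W_c|\le(1-\eps)\Lambda|W|/D$. By averaging, at least $\eps D$ colors are rare. Since $\Lambda=o(D)$ and $D=o(n)$, a rare color satisfies
\[
\Pr(Q\cap W_c=\emptyset)\ge\Big(1-\frac{|W_c|}{|W|-D}\Big)^D\ge e^{-(1-\eps+o(1))\Lambda}.
\]

Let $\phi(Q)$ be the number of colors that appear in no list of $Q$. Fix a rare color $c$. Form $Q'$ from $Q$ by replacing the vertices of $Q\cap W_c$ with distinct uniformly random vertices of $W\setminus(W_c\cup Q)$. By symmetry, $Q'$ is distributed as $Q$ conditioned on $Q\cap W_c=\emptyset$.

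Since $\E|Q\cap W_c|\le\Lambda$, with probability at least $1/2$ the set $Q$ is not bad and $|Q\cap W_c|\le4\Lambda$. In that case, a coloring of $Q$ uses all $D$ colors and at most $4\Lambda$ vertices were replaced, so $\phi(Q')\le4\Lambda$. Therefore
\[
\Pr\big(Q\cap W_c=\emptyset\text{ and }\phi(Q)\le4\Lambda\big)\ge\tfrac12e^{-(1-\eps+o(1))\Lambda}.
\]
Sum this over the rare colors. A set $Q$ is counted at most $4\Lambda$ times, and only if it is bad. So $Q$ is bad with probability at least $\frac{\eps D}{8\Lambda}e^{-(1-\eps+o(1))\Lambda}\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-average}]
Suppose that the expected average size is at most $(1-4\eps)\Lambda$. By Markov's inequality, the average is at most $(1-3\eps)\Lambda$ with probability at least $\eps$. Fix such lists.

Draw $m:=\lfloor\eps n/D\rfloor$ disjoint $D$-cliques one after another, each uniformly from the unused vertices. At every step at least $(1-\eps)n$ vertices are unused, and their average list size is at most $(1-3\eps)\Lambda/(1-\eps)\le(1-2\eps)\Lambda$. By Claim~\ref{clm:clique}, some clique is bad with probability at least $1-e^{-m\rho}\ge\frac12\min\{1,m\rho\}$.

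As $m\to\infty$ and $mD\ge\eps n/2$, the overall failure probability is at least
\[
\tfrac\eps2\min\big\{1,\ \tfrac\eps2\,\delta e^{\eps\Lambda/2}\big\}>\delta.
\]
The random graph is independent of the lists, so some fixed graph has failure probability above $\delta$, a contradiction.
\end{proof}

\subsection{Independent Uniform Lists}

\begin{theorem}\label{thm:lb-uniform}
Let $\Delta\ge64\ln n$. Consider a scheme in which, given the vertex order and the list sizes, the lists are independent uniform subsets of $[D]$, and the color chosen by a vertex does not depend on later lists. If the greedy algorithm succeeds with probability at least $1/2$ on each graph of maximum degree $\Delta$, then the expected average list size is $\Omega(\log n\cdot\log(\Delta/\log n))$.
\end{theorem}
\begin{proof}
Take $m:=\lfloor n/D\rfloor\ge n/(2D)$ disjoint $D$-cliques, and leave the other vertices isolated. Condition on the order and the list sizes. Let $v$ be the $a$-th vertex from the end of its clique, with list size $\ell$. If the algorithm has not yet failed, then exactly $a$ colors are available to $v$, and it fails at $v$ with probability $f_v:=\binom{D-a}\ell/\binom D\ell$. So the conditional success probability is at most $\exp(-\sum_vf_v)$.

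With probability at least $1/3$ over the order and the sizes, the conditional success probability is at least $1/4$, and so $\sum_vf_v<2$. Fix such an outcome. Let $A$ be a power of two with
\[
\max\{\ln n,\ 8D/\sqrt n\}\le A\le D/8.
\]
There are $mA\ge4\sqrt n$ clique vertices with $A<a\le2A$. If one of them has $\ell\le D\ln n/(16A)$, then $\ell\le D/16$ and
\[
f_v\ge\Big(1-\frac a{D-\ell}\Big)^\ell\ge(1-4A/D)^\ell\ge e^{-8A\ell/D}\ge n^{-1/2}.
\]
This can hold for fewer than $2\sqrt n$ vertices. The remaining ones, at least $mA/2$ in number, have total list size at least $mD\ln n/32\ge n\ln n/64$. There are $\Omega(\log(\Delta/\log n))$ choices of $A$, and they concern disjoint sets of vertices.
\end{proof}

\subsection{The Maximum List Size}

\begin{theorem}\label{thm:lb-max}
Let $\Delta\ge1$ and $2D\le n$. For every scheme in which all lists have fewer than $\Delta$ colors, there is a graph of maximum degree $\Delta$ on which the greedy algorithm fails with probability at least
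\[
1-\Big(1-\frac1{4D^4}\Big)^{\lfloor n/(2D)\rfloor}.
\]
This is always larger than $n^{-4}$, and it is $1-o(1)$ if $\Delta=o(n^{1/5})$.
\end{theorem}
\begin{proof}
Let $H$ consist of two disjoint $D$-cliques, with an edge $xx'$ deleted from the first, an edge $yy'$ deleted from the second, and the edge $xy$ added. It has maximum degree $\Delta$. Take $\lfloor n/(2D)\rfloor$ disjoint blocks of $2D$ vertices, and place a copy of $H$ on each block by an independent uniform bijection. Fix the order and the lists. The blocks behave independently, so by averaging it suffices to show that each fails with probability at least $1/(4D^4)$.

Let $v$ be the last vertex of the block and $v'$ the one before it. With probability at least $1/(2D^2)$, we have $v=y$ and $v'\in\{x,x'\}$. Condition on this event and on the sets $Q_1$ and $Q_2$ of the other vertices in the first and second part of $H$. These are $\Delta$-cliques with no edges between them. There remain $2\Delta^2$ equally likely choices:
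\begin{itemize}
\item the vertex $u\in Q_1$ with $\{u,v'\}=\{x,x'\}$;
\item the vertex $y'\in Q_2$;
\item whether $x=u$ or $x=v'$.
\end{itemize}
None of these affects the run on $Q_1\cup Q_2$. If that run fails, we are done. Otherwise, let $z_1$ and $z_2$ be the unique colors missing from $Q_1$ and $Q_2$. We exhibit one choice that causes failure.

Choose $y'$ to have a color outside $L(v)$, which is possible because $|L(v)|<\Delta$. The neighbors of $v$ are $x$ and the vertices of $Q_2\setminus\{y'\}$, so $v$ fails if $x$ has color $z_2$. If $z_1\ne z_2$, let $u$ be the vertex of $Q_1$ with color $z_2$, and let $x=u$. If $z_1=z_2$, let $u$ have a color outside $L(v')$, and let $x=v'$. Then $v'$ either fails or takes $z_1=z_2$. So the block fails with probability at least $\frac1{2D^2}\cdot\frac1{2\Delta^2}\ge\frac1{4D^4}$.
\end{proof}

\section{Sublinear Algorithms}\label{sec:sublinear}

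We apply the reductions of~\cite{ACK19,AY26} to our lists. The \textbf{conflict graph} consists of the edges $uv\in E$ with $L(u)\cap L(v)\ne\emptyset$. No other edge can affect a greedy choice, so the algorithm may be run on the conflict graph alone.

\begin{claim}\label{clm:conflict}
Under Theorem~\ref{thm:simple}, the lists of distinct vertices $u,v$ intersect with probability $O(\Lambda^2)/\max\{s_u,s_v\}$. The conflict graph has $O(n\Lambda^2)$ edges in expectation.
\end{claim}
\begin{proof}
Given the color levels, each of the at most $\min\{s_u,s_v\}$ common colors lies in both lists with probability at most $(301T)^2/(s_us_v)$. For the second statement, sum over the edges and use $\sum_v\deg(v)/s_v\le n$.
\end{proof}

\begin{corollary}
Given $\Delta$, a $(\Delta+1)$ coloring can be found with probability $1-1/\mathrm{poly}(n)$, with greedy coloring as the only post-processing step, using any one of the following in expectation:
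\begin{itemize}
\item \emph{\textbf{Graph streaming:}} one pass over the edges and $O(n\log^3n)$ bits of space;
\item \emph{\textbf{Queries:}} $O(n^{3/2}\log n)$ non-adaptive queries to the adjacency lists and matrix;
\item \emph{\textbf{MPC:}} one round, with public randomness, that sends $O(n\log^2n)$ edges to one machine.
\end{itemize}
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:simple} and Claim~\ref{clm:conflict} with $\delta=1/\mathrm{poly}(n)$. The streaming algorithm stores the lists and the conflict edges. In MPC, every machine forwards its conflict edges to the same machine. In the query model, if $\Delta\le\sqrt n\log n$ we read all adjacency lists. Otherwise we query the pairs with intersecting lists, of which there are $O(n^2\log^2n/\Delta)$ in expectation.
\end{proof}

\section{Concluding Remarks}

For $\delta=o(1)$ and $\ln(n/\delta)\ll\Delta\ll n$, Theorems~\ref{thm:sharp} and~\ref{thm:lb-average} show that the best average list size is $(1+o(1))\ln(n/\delta)$, whether or not the coloring must be greedy. The cost of being greedy appears in the maximum list size instead.

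We leave three questions open. Does greedy coloring cost anything in the second-order term of the average? For $\Delta$ above $n^{1/5}$, can all lists be short if constant success probability is enough? Finally, Theorem~\ref{thm:lb-uniform} assumes that the order is chosen before the lists are sampled. Can independent uniform lists of average size $O(\log n)$ be colored greedily in an order that depends on the lists but not on the edges?

\begin{thebibliography}{99}

\bibitem{ACK19} S.~Assadi, Y.~Chen, and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{SODA}, 2019. arXiv:1807.08886.

\bibitem{AY26} S.~Assadi and H.~Yazdanyar. Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification. \emph{TheoretiCS}, 2026, Article~3. arXiv:2502.17629.

\bibitem{DP09} D.~Dubhashi and A.~Panconesi. \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.

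\bibitem{EHZ26} A.~El-Hayek, M.~Henzinger, and D.~W.~Zheng. Can LLMs be used to simplify algorithms? Simpler algorithms for vertex coloring and edge connectivity. arXiv:2608.10753, 2026.

\bibitem{FKK24} M.~Farach-Colton, A.~Krapivin, and W.~Kuszmaul. Optimal bounds for open addressing without reordering. In \emph{FOCS}, 2024. arXiv:2501.02305.

\bibitem{FM24} M.~Flin and P.~Mittal. $(\Delta+1)$ vertex coloring in $O(n)$ communication. In \emph{PODC}, 2024.

\bibitem{Fu26} R.~Fu, Y.~Liu, X.~Ma, W.~Wu, L.~Zhang, H.~Zhang, Y.~Zeng, H.~L.~Lee, and H.~Zhang. Degeneracy-guided list compression for greedy graph coloring. arXiv:2607.17029, 2026.

\bibitem{HKNT22} M.~M.~Halld\'orsson, F.~Kuhn, A.~Nolin, and T.~Tonoyan. Near-optimal distributed degree+1 coloring. In \emph{STOC}, 2022. arXiv:2112.00604.

\bibitem{KK23} J.~Kahn and C.~Kenney. Asymptotics for palette sparsification. arXiv:2306.00171, 2023.

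\bibitem{KK24} J.~Kahn and C.~Kenney. Asymptotics for palette sparsification from variable lists. arXiv:2407.07928, 2024.

\bibitem{McG26} A.~McGregor. Asymmetric palette sparsification, slightly simplified. arXiv:2608.12289, 2026.

\bibitem{MR02} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\end{thebibliography}

\end{document}
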